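\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{observ}[theorem]{Observation}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\act}{\mathcal{A}}
\newcommand{\gt}[1]{\xrightarrow{#1}}
\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\en}{en}
\DeclareMathOperator{\hgt}{height}
\DeclareMathOperator{\Near}{Near}

\title{A Simpler Decidability Proof for\\
DPDA Language Equivalence via Finite Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We give a new proof of S\'enizergues' theorem that language
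equivalence of deterministic pushdown automata is decidable. Following
Jan\v{c}ar, we prove it as the decidability of trace equivalence for
deterministic first-order grammars. The proof is self-contained and
directly bounds the length of a shortest distinguishing word. It uses
finite terms only, and it needs no deduction system and no guessed
basis. Stirling's primitive recursive upper bound comes out of the same
argument.
\end{abstract}

\section{Introduction}

Ginsburg and Greibach~\cite{GG66} asked in 1966 whether one can decide
if two deterministic pushdown automata (dpda) accept the same language.
S\'enizergues showed in 1997 that one can~\cite{Sen01}. His proof was
simplified by Stirling~\cite{Sti01} and by himself~\cite{Sen02}, and
Stirling~\cite{Sti02} then obtained a primitive recursive upper bound.
Jan\v{c}ar~\cite{Jan10,Jan12} shortened the argument by moving to
first-order grammars, where configurations are terms and transitions
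rewrite their roots. He also made the upper bound explicit as a tower
of exponentials~\cite{Jan10,Jan14a}, and he treated bisimilarity of
nondeterministic grammars in the same framework~\cite{Jan14b,Jan21}.

These proofs still have several layers. The one in~\cite{Jan10}
normalizes the grammar, introduces a deduction system, and proves it
sound for a guessed basis of equations, which is verified on critical
instances. Completeness comes from a balancing strategy and from
eliminating variables by limit substitutions, which create infinite
regular terms. The upper bound takes a second argument, about
exponentially many extensions of a pair of terms and about Zimin words.
The more general proof in~\cite{Jan21} has no deduction system, but it
keeps the limit substitutions, and it has to show separately that the
constant they yield is computable.

Here we obtain both the decidability and the tower bound
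of~\cite{Jan10} from two lemmas, which are independent of each other.
Of the devices just listed only balancing remains, and it is confined
to Section~\ref{sec:pivots}. No earlier result on the problem is used.

We now sketch the proof. The eq-level of two terms is the least number
of steps after which they can enable different actions. For a term $B$
and a nonterminal $X$, there is an obvious candidate $X[B]$ for a term
with root $X$ that is equivalent to $B$. We call $B$ a \emph{$k$-pivot}
if some such candidate fails exactly at eq-level $k$. This is a
property of one term rather than of a pair. The first lemma says that
for $k>0$ a $k$-pivot yields a $k'$-pivot with $k'<k$, obtained by
passing to a subterm and replacing its root with a term of bounded
height. So the successive pivots evolve like the contents of a single
stack.

The second lemma says that such a stack cannot grow for long while the
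eq-levels keep falling. Only a bounded number $n$ of terms below the top
of the stack matter, and we regard them as unknowns. We maintain a
\emph{dictionary} of equations for the unknowns, valid with sufficient
precision on a dense set of stack positions. By thinning out this set
we can always get an equation for one more unknown, and this cannot
happen $n+1$ times. The equations are only looked up, never solved,
which is why no infinite terms appear.

\emph{Remark on sources.}
The overall plan is that of Stirling~\cite{Sti02}, in the form given to
it in Appendix~2 of~\cite{Jan10}; these are the closest earlier works.
The framework, the use of eq-levels and shortest sink words, the name
``pivot'' and the reduction in our appendix are taken
from~\cite{Jan10}. Passing to $X[B]$ is a form of the balancing step of
S\'enizergues and Stirling, which has a precursor in~\cite{KH66}.
Gaining one unknown at a time goes back to~\cite{Sen01}, and our second
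lemma does the job of the extension theorem of~\cite{Sti02} and of the
subwords lemma of~\cite{Sen03}. Dictionaries are handled as in
unification without the occurs check~\cite{Hue76}, and the counting
resembles the proof of Szemer\'edi's cube lemma~\cite{Sze69}. What we
believe to be new is the proof of the second lemma, and the
reformulation of balancing as a statement about single terms.

\section{Definitions and first observations}

We write $\varepsilon$ for the empty word and $|w|$ for the length of a
word $w$. The symbol $\omega$ stands above all natural numbers, with
$1+\omega=\omega$ and $\min\emptyset=\omega$.

\subsubsection*{Deterministic first-order grammars and trace equivalence}

A \emph{deterministic first-order grammar} $\calG=(\calN,\act,\calR)$
has finitely many \emph{nonterminals} $X\in\calN$, which are function
symbols with arities, and finitely many \emph{actions} $a\in\act$. For
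each $X$ and $a$, the set $\calR$ contains at most one \emph{rule}
\[
X(x_1,\dots,x_r)\gt{a}R,
\]
where $r$ is the arity of $X$ and $R$ is a finite term built from
nonterminals and $x_1,\dots,x_r$. The rule induces the transitions
$X(T_1,\dots,T_r)\gt{a}R(T_1,\dots,T_r)$, where the target is $R$ with
each $x_i$ replaced by $T_i$. A \emph{trace} of $T$ is a word that
labels a path of transitions from $T$, and $T\sim U$ means that $T$ and
$U$ have the same traces. The problem is to decide, given $\calG$, $T_0$
and $U_0$, whether $T_0\sim U_0$.

As in~\cite{Jan10}, the input terms may be infinite regular terms, given
as unfoldings of finite graphs. We dispose of this at once. A variable
in the input enables no action, so it counts as a nullary nonterminal
without rules. For each graph node $v$, with label $X$ and successors
$v_1,\dots,v_r$, we add a nullary nonterminal $C_v$, with a rule
$C_v\gt{a}R(C_{v_1},\dots,C_{v_r})$ for each rule
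$X(x_1,\dots,x_r)\gt{a}R$. Replacing each $C_v$ by the unfolding of $v$
preserves the enabled actions and commutes with transitions, so it
preserves traces.

Hence from now on \emph{all terms are finite, and $T_0,U_0$ are nullary
nonterminals}. A term is \emph{ground} if it has no variables. The term
$X(E_1,\dots,E_r)$ has the \emph{root} $X$ and the \emph{arguments}
$E_1,\dots,E_r$. Its height is $1+\max\{0,\hgt(E_1),\dots,\hgt(E_r)\}$,
and variables have height~$0$. Every term is a subterm of itself. We fix
an upper bound $m\geq 1$ on the arities, and an upper bound $d\geq 1$ on
the heights of the right-hand sides of rules.

\subsubsection*{Words acting on terms, substitutions}

It is convenient to let every word act on every term. To this end we use
variables $x_i^w$, for $1\leq i\leq m$ and $w\in\act^*$, to be read as
``$x_i$ after $w$''. We identify $x_i^\varepsilon$ with $x_i$, and we
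call a term \emph{plain} if its variables are among $x_1,\dots,x_m$. We
put $x_i^w\cdot a=x_i^{wa}$ and
\[
X(E_1,\dots,E_r)\cdot a=
\begin{cases}
R(E_1,\dots,E_r) & \text{if there is a rule } X(x_1,\dots,x_r)\gt{a}R,\\
X(E_1,\dots,E_r) & \text{otherwise,}
\end{cases}
\]
and we define $E\cdot w$ by applying the letters of $w$ in turn. If $E$
is not a variable, then $E\cdot a$ contains no new variables and has
height at most $\hgt(E)+d$.

A \emph{substitution} is an $m$-tuple $\sigma=(S_1,\dots,S_m)$ of terms.
It is ground, or plain, if all $S_i$ are. The term $E\sigma$ is $E$ with
each $x_i^w$ replaced by $S_i\cdot w$. For $\tau=(G_1,\dots,G_m)$ we put
$\tau\sigma=(G_1\sigma,\dots,G_m\sigma)$.

\begin{observ}\label{obs:terms}\hfill
\begin{enumerate}
\item $(E\sigma)\cdot w=(E\cdot w)\sigma$ and
$(E\tau)\sigma=E(\tau\sigma)$.
\item If $G$ is plain, then either $G\cdot w$ is plain and not a
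variable, or $w=uv$ where $G\cdot u=x_i$ and $G\cdot w=x_i^v$ for some
$i$.
\end{enumerate}
\end{observ}

\begin{proof}
The first identity holds for single actions by the definitions, and
hence for words. It suffices to check the second one for $E=x_i^w$,
where it is an instance of the first. For Point~2, take the shortest
prefix $u$ of $w$ such that $G\cdot u$ is a variable, if there is one.
\end{proof}

\subsubsection*{Eq-levels and witnesses}

For a ground term $T$, let $\en(T)$ be the set of actions that $T$
enables; it depends only on the root of $T$. The \emph{eq-level} of
ground terms $T,U$ is
\[
\EL(T,U)=\min\{\,|w| : \en(T\cdot w)\neq\en(U\cdot w)\,\},
\]
and a word attaining this minimum is a \emph{witness} for $(T,U)$.

\begin{observ}\label{obs:levels}\hfill
\begin{enumerate}
\item If $\EL(T,U)=\omega$, then $T\sim U$. If $z$ is a witness for
$(T,U)$, then $za$ is a trace of exactly one of $T,U$, for some action
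$a$.
\item If $uv$ is a witness for $(T,U)$, then $v$ is a witness for
$(T\cdot u,U\cdot u)$.
\item If $\en(T)=\en(U)$, then
$\EL(T,U)=1+\min_{a\in\act}\EL(T\cdot a,U\cdot a)$.
\item Let $\EL(T,T')>k$. If $\EL(T,U)=k$, then $\EL(T',U)=k$. If
$\EL(T,U)>k$, then $\EL(T',U)>k$.
\end{enumerate}
\end{observ}

\begin{proof}
Each letter of a witness is enabled on both sides or on neither when it
is applied. In the latter case it could be deleted, contrary to
minimality. So a witness is a trace of both terms. The rest is immediate
from the definition.
\end{proof}

\subsubsection*{Sink words}

A word $u$ is an \emph{$(X,i)$-sink word}, or just a \emph{sink word of
$X$}, if $X(x_1,\dots,x_r)\cdot u=x_i$. Such a word is nonempty, and it
takes every term with root $X$ to its $i$-th argument. We fix a shortest
$(X,i)$-sink word $w_{X,i}$, and put $w_{X,i}=\varepsilon$ if there is
none.

\begin{observ}
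All words $w_{X,i}$ have length at most $M=(d+1)^{m|\calN|}$.
\end{observ}

\begin{proof}
After its first letter, a nonempty $w_{X,i}$ descends along a branch of
a right-hand side. So its remainder is a concatenation of at most $d$
sink words, each of them a shortest one of its kind. If we list the
nonzero lengths $|w_{X,i}|$ in increasing order, the first is therefore
$1$, and each is at most $d+1$ times the previous one. The list has at
most $m|\calN|$ members.
\end{proof}

\section{Pivots and their successors}\label{sec:pivots}

\begin{defn}
For a term $E$ and a nonterminal $X$ of arity $r$, let
\[
X[E]=X(E\cdot w_{X,1},\dots,E\cdot w_{X,r}).
\]
A ground term $B$ is a \emph{$k$-pivot}, where $k\in\Nat$, if
$\EL(X[B],B)=k$ for some $X\in\calN$.
\end{defn}

Everything in this section follows from one alternative: along a
witness, either one side sinks quickly or the other side is a pivot.

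\begin{prop}\label{prop:alt}
Let $z$ be a witness for $(T,U)$, and let $T=X(T_1,\dots,T_r)$. Then $U$
is a $|z|$-pivot, or $z$ begins with a sink word of $X$ of length at
most $M$.
\end{prop}

\begin{proof}
Suppose that $z$ does not begin with such a word. We show that
\[
\en(X[U]\cdot w)=\en(T\cdot w)\quad\text{whenever $|w|<|z|$ or $w=z$;}
\]
then $z$ is also a witness for $(X[U],U)$. We apply
Observation~\ref{obs:terms} to $G=X(x_1,\dots,x_r)$. If $G\cdot w$ is
not a variable, then both $X[U]\cdot w$ and $T\cdot w$ have the root of
$G\cdot w$. Otherwise $w=uv$ for an $(X,i)$-sink word $u$, and for
$w'=w_{X,i}\,v$ we get
\[
X[U]\cdot w=U\cdot w'
\qquad\text{and}\qquad
T\cdot w=T_i\cdot v=T\cdot w'.
\]
We have $|w'|<|z|$. If $|w|<|z|$, this follows from $|w_{X,i}|\leq|u|$,
and if $w=z$, from $|w_{X,i}|\leq M<|u|$. Hence
$\en(U\cdot w')=\en(T\cdot w')$.
\end{proof}

\begin{prop}\label{prop:first}
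Let $\EL(T,U)=k<\omega$. Then there are a subterm $S$ of $T$ or $U$, a
word $u$ with $|u|\leq M$, and a number $t$ with
$0\leq t\leq M\cdot\hgt(T)$, such that $S\cdot u$ is a $(k-t)$-pivot.
\end{prop}

\begin{proof}
Fix a witness, and let $z_s$ be its prefix of length $s$. Take the least
$t$ such that $T\cdot z_t$ or $U\cdot z_t$ is a $(k-t)$-pivot. It
exists, since $U\cdot z_k$ is a $0$-pivot by Proposition~\ref{prop:alt}.
For every $s<t$, the same proposition gives $s'$ with $s<s'\leq s+M$
such that $T\cdot z_{s'}$ is an argument of $T\cdot z_s$. Starting from
$s=0$, we repeat this step until we reach or pass $t$. Each step lowers
the height, so $t\leq M\cdot\hgt(T)$. The last visited $s\leq t$ shows
that $T\cdot z_t=S\cdot u$, where $S=T\cdot z_s$ is a subterm of $T$ and
$|u|\leq M$. By symmetry, $U\cdot z_t$ has this form with a subterm of
$U$.
\end{proof}

For a ground term $B$ and $b\geq 1$, let $\Near_b(B)$ be the set of the
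terms $G(S_1,\dots,S_r)$ where some $Y(S_1,\dots,S_r)$ is a subterm of
$B$, and $G$ is a term of height at most $b$ with variables among
$x_1,\dots,x_r$. All these terms have height at most $\hgt(B)+b$.

\begin{observ}\label{obs:near}
The set $\Near_b(B)$ contains $B$ and is closed under taking subterms.
If $V\in\Near_b(B)$, then $V\cdot u\in\Near_{b+d|u|}(B)$.
\end{observ}

\begin{proof}
Every subterm of $B$ is obtained with $G=Y(x_1,\dots,x_r)$. This gives
the first claim, and shows that $G$ can always be chosen not to be a
variable. An action $a$ then just replaces $G$ by $G\cdot a$.
\end{proof}

We put $c_0=1+d(1+dM)$ and $c=c_0+dM$.

\begin{lemma}[Next pivot]\label{lem:next}
If $B$ is a $k$-pivot and $k>0$, then $\Near_c(B)$ contains a $k'$-pivot
with $0<k-k'\leq c\,(\hgt(B)+c)$.
\end{lemma}

\begin{proof}
Let $\EL(X[B],B)=k$, and write $X[B]=X(x_1,\dots,x_r)\rho$, so that
$x_i\rho=B\cdot w_{X,i}$ for $i\leq r$. Let $a$ be the first letter of a
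witness, and let $R=X(x_1,\dots,x_r)\cdot a$. We maintain a subterm $E$
of $R$ and a nonempty word $v$ such that
\[
\EL(E\rho,\,B\cdot v)=k-|v|,
\]
starting with $E=R$ and $v=a$. Suppose that $E$ is not a variable and
that $B\cdot v$ is not a $(k-|v|)$-pivot. By Proposition~\ref{prop:alt},
a witness for $(E\rho,B\cdot v)$ has a prefix $u$, with $|u|\leq M$,
that takes $E$ to one of its arguments. We replace $E$ by this argument
and $v$ by $vu$.

After at most $d$ replacements we stop. Then $|v|\leq 1+dM$, and so
$B\cdot v\in\Near_{c_0}(B)$. If $B\cdot v$ is a $(k-|v|)$-pivot, we take
it. Otherwise $E$ is some $x_i$, and $E\rho=B\cdot w_{X,i}$ lies in
$\Near_{c_0}(B)$ too. We then take the pivot that
Proposition~\ref{prop:first} gives for $(E\rho,B\cdot v)$; it lies in
$\Near_c(B)$ by Observation~\ref{obs:near}. In both cases
\[
0<k-k'\leq |v|+M(\hgt(B)+c_0)\leq c\,(\hgt(B)+c),
\]
since $|v|$, $M$ and $c_0$ are all smaller than $c$.
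\end{proof}

\section{Dictionaries and the length of chains}\label{sec:chains}

A term is \emph{shallow} if all its variables $x_i^w$ satisfy
$|w|\leq M$. Let $n$ be the number of such variables, and fix a linear
order on them. By Observation~\ref{obs:terms}(2), $X[G]$ is shallow when
$G$ is plain, and $E\tau$ is shallow when $E$ is shallow and $\tau$ is
plain.

A \emph{test} $Q$ is a finite set of pairs of shallow terms. We write
$Q\sigma=\{(E\sigma,F\sigma):(E,F)\in Q\}$. For a ground $\sigma$, we
let $\EL(Q\sigma)$ be the least eq-level of a pair in $Q\sigma$.

\begin{defn}
An \emph{$h$-chain} of length $\ell$ consists of tests
$Q_1,\dots,Q_\ell$ and ground substitutions $\sigma_1,\dots,\sigma_\ell$
such that
\[
\omega>\EL(Q_1\sigma_1)>\EL(Q_2\sigma_2)>\dots>\EL(Q_\ell\sigma_\ell)
\]
and $\sigma_{p+1}=\tau_p\sigma_p$ for plain substitutions $\tau_p$
($1\leq p<\ell$), with at most $h$ different tests $Q_p$ and at most $h$
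different substitutions $\tau_p$.
\end{defn}

We fix an $h$-chain, and aim to bound $\ell$ in terms of $h$ and $n$.

\begin{defn}
A \emph{dictionary} is a test whose pairs, called \emph{entries}, have
the form $(x,H)$, where $x$ is a variable and $H$ is either a smaller
variable or not a variable, with at most one entry for each $x$. A set
$P\subseteq\{1,\dots,\ell\}$ is \emph{$t$-good} if there are a
dictionary $D$ with $t$ entries and a test $Q$ such that
\begin{align}
\EL(Q\sigma_p)&<\EL(D\sigma_p) &&\text{for all $p\in P$,}
\label{eq:precise}\\
\EL(Q\sigma_q)&<\EL(Q\sigma_p) &&\text{for all $p<q$ in $P$.}
\label{eq:falling}
\end{align}
\end{defn}

For an element $p$ of $P$ other than the largest, $p^+$ denotes the next
element of $P$.

\begin{prop}\label{prop:entry}
Let $P$ be $t$-good, and let $\tau$ be a plain substitution. If the set
\[
P'=\{\,p\in P : p^+\text{ exists and }\sigma_{p^+}=\tau\sigma_p\,\}
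\]
is nonempty, then it is $(t+1)$-good.
\end{prop}

\begin{proof}
Take $D$ and $Q$ for $P$. We modify $Q$ by two operations, both of which
preserve (\ref{eq:precise}) and (\ref{eq:falling}).

\emph{Look-up.} As long as a side of a pair in $Q$ is a variable $x$
with an entry $(x,H)$ in $D$, replace this side by $H$. This terminates,
because a variable is never replaced by itself or by a larger one. Then
delete all pairs $(x,x)$. For $p\in P$ we have
$\EL(x\sigma_p,H\sigma_p)>\EL(Q\sigma_p)$ by~(\ref{eq:precise}), so
$\EL(Q\sigma_p)$ does not change, by Observation~\ref{obs:levels}(4).

\emph{Advance.} If no side of a pair in $Q$ is a variable, replace $Q$
by the test
\[
\{\,(E\cdot a,F\cdot a) : (E,F)\in Q,\ a\in\act\,\}.
\]
This lowers $\EL(Q\sigma_p)$ by exactly $1$ for every $p\in P$. Indeed,
$P$ has at least two elements, so by~(\ref{eq:falling}) we have
$\EL(Q\sigma_p)>0$ for the least $p\in P$. Thus for each $(E,F)\in Q$
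the roots of $E$ and $F$ enable the same actions, and
Observation~\ref{obs:levels}(3) applies to $(E\sigma_p,F\sigma_p)$ for
all $p\in P$.

We alternate the two operations, starting with a look-up. The values
$\EL(Q\sigma_p)$ are finite by~(\ref{eq:precise}), so after some look-up
we cannot advance. Then $Q$ contains a pair which, up to the order of
its sides, is $(x,H)$, where $x$ has no entry in $D$ and $H$ is either a
smaller variable or not a variable. So $D'=D\cup\{(x,H)\}$ is a
dictionary with $t+1$ entries, and
$\EL(Q\sigma_p)\leq\EL(D'\sigma_p)$ for all $p\in P$. For the test
$Q'=Q\tau$ and every $p\in P'$ we get
\[
\EL(Q'\sigma_p)=\EL(Q\sigma_{p^+})<\EL(Q\sigma_p)\leq\EL(D'\sigma_p).
\]
Hence $D'$ and $Q'$ satisfy~(\ref{eq:precise}) on $P'$. The equality
above also gives~(\ref{eq:falling}), since $p<q$ implies $p^+<q^+$.
\end{proof}

\begin{lemma}[Chain bound]\label{lem:chain}
Let $s_0=h$ and $s_{t+1}=4s_t(h+1)^{2s_t}$. Every $h$-chain has length
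less than $L(h)=4s_n$.
\end{lemma}

\begin{proof}
Suppose that $\ell\geq 4s_n$. We find, for $t=0,1,\dots,n+1$, a $t$-good
set with at least $\ell/s_t$ elements. For $t=n+1$ this is a
contradiction, since a dictionary has at most $n$ entries.

For $t=0$ we take the empty dictionary, the most frequent test $Q$ of
the chain, and the set $\{p:Q_p=Q\}$.

Now let $t\leq n$ and $s=s_t$, and let $P$ be $t$-good with
$|P|\geq\ell/s$. The gaps $p^+-p$ add up to less than $\ell$, so fewer
than $\ell/(2s)$ of them exceed $2s$. As $\ell\geq 4s$, at least
\[
\frac{\ell}{s}-1-\frac{\ell}{2s}\;\geq\;\frac{\ell}{4s}
\]
elements $p\in P$ satisfy $p^+-p\leq 2s$. For each of them we have
$\sigma_{p^+}=\tau\sigma_p$, where $\tau=\tau_{p^+-1}\cdots\tau_p$ is
one of at most $(h+1)^{2s}$ plain substitutions. So a single $\tau$
serves at least $\ell/s_{t+1}$ elements, and
Proposition~\ref{prop:entry} applies.
\end{proof}

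\section{A bound on eq-levels, and decidability}

Let $h$ be the number of triples $(X,G,\tau)$ where $X\in\calN$, and $G$
and the $m$ components of $\tau$ are plain terms of height at most $c$.
Put $N=(h+1)^{L(h)}$. The numbers $c$ and $N$ are computable from the
grammar.

\begin{prop}\label{prop:bound}
If $\EL(T_0,U_0)$ is finite, then it is at most $cN(1+cN)$.
\end{prop}

\begin{proof}
Let $k_0=\EL(T_0,U_0)$. Proposition~\ref{prop:first} gives
$B_0\in\{T_0,U_0\}$ and a $k_1$-pivot $B_1\in\Near_c(B_0)$ with
$0\leq k_0-k_1\leq M$. By Lemma~\ref{lem:next} we can continue with
$k_j$-pivots $B_j\in\Near_c(B_{j-1})$, for $j=2,\dots,J$, where
$k_1>k_2>\dots>k_J=0$. We have $\hgt(B_j)\leq 1+cj$, so each of the $J$
differences $k_{j-1}-k_j$ is at most $c(1+cJ)$. It remains to show that
$J\leq N$.

By the definition of $\Near_c$, we have $B_j=G_j\sigma_j$ for $j\geq 1$,
where $G_j$ is plain and of height at most $c$, and $\sigma_j$ lists the
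arguments of a subterm of $B_{j-1}$. We pad such lists to length $m$
with copies of $T_0$, which $G_j$ does not use. Since $B_j$ is a
$k_j$-pivot and $X[G_j]\sigma_j=X[B_j]$ for every $X$, there is $X_j$
such that
\[
k_j=\EL(Q_j\sigma_j)\quad\text{for the test }Q_j=\{(X_j[G_j],G_j)\}.
\]

A subterm of $B_j$ is either $G\sigma_j$ for a non-variable subterm $G$
of $G_j$, or a proper subterm of $B_{j-1}$. As $B_0$ has no proper
subterms, it follows by induction that every subterm of $B_j$ is
$G\sigma_i$ for some $i$ with $1\leq i\leq j$ and some non-variable
subterm $G$ of $G_i$. For $j\geq 2$ we apply this to the subterm of
$B_{j-1}$ whose arguments form $\sigma_j$. With $\tau_j$ the padded list
of the arguments of $G$, we get
\[
\sigma_j=\tau_j\sigma_i\quad\text{for some $i$ with }1\leq i<j.
\]
We fix such $\tau_j$ and $i$, and call $i$ the \emph{parent} of $j$.
This makes $\{1,\dots,J\}$ a tree with root~$1$.

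The parent of $j$ and the triple $(X_j,G_j,\tau_j)$ determine $k_j$. The
numbers $k_j$ are distinct, so every node has at most $h$ children. The
tests $Q_j$ and the substitutions $\sigma_j$ along a branch form an
$h$-chain, so every branch has fewer than $L(h)$ nodes, by
Lemma~\ref{lem:chain}. Hence $J\leq N$.
\end{proof}

\begin{theorem}\label{th:main}
It is decidable whether two given terms of a given deterministic
first-order grammar are trace equivalent.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:bound} and Observation~\ref{obs:levels}(1), it
suffices to compare the traces of $T_0$ and $U_0$ of length at most
$cN(1+cN)+1$.
\end{proof}

\emph{Remark.}
The numbers $M$, $c$, $n$ and $h$ are bounded by elementary functions of
the input size, and $s_n$ arises from $h$ by $n$ applications of an
elementary function. So the length of a shortest distinguishing trace,
and the running time of the algorithm, are bounded by a tower of twos of
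elementary height. This is the bound of Appendix~2 of~\cite{Jan10}.

\subsection*{Conclusions}

Decidability and the tower bound both follow from two facts: successive
pivots evolve like one stack (Lemma~\ref{lem:next}), and this stack
stays low (Lemma~\ref{lem:chain}). The appendix transfers the result to
dpda. The proof relies on determinism throughout, so it says nothing
about bisimilarity of nondeterministic grammars, and it does not lower
the known complexity. Its only nonelementary step is the repeated choice
of a common $\tau$ in Lemma~\ref{lem:chain}. An elementary bound on the
length of chains would thus give an elementary algorithm.

\begin{thebibliography}{99}

\bibitem{GG66}
S.~Ginsburg and S.~Greibach.
Deterministic context free languages.
\emph{Information and Control}, 9:620--648, 1966.

\bibitem{Har78}
M.~A. Harrison.
\emph{Introduction to Formal Language Theory}.
Addison-Wesley, 1978.

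\bibitem{Hue76}
G.~Huet.
\emph{R\'esolution d'\'equations dans des langages d'ordre
$1,2,\dots,\omega$}.
Th\`ese d'\'Etat, Universit\'e Paris VII, 1976.

\bibitem{Jan10}
P.~Jan\v{c}ar.
A short decidability proof for DPDA language equivalence via first-order
grammars. arXiv:1010.4760.

\bibitem{Jan12}
P.~Jan\v{c}ar.
Decidability of DPDA language equivalence via first-order grammars.
In \emph{Proc. LICS 2012}, pages 415--424.

\bibitem{Jan14a}
P.~Jan\v{c}ar.
Equivalences of pushdown systems are hard.
In \emph{Proc. FoSSaCS 2014}, LNCS 8412, pages 1--28.

\bibitem{Jan14b}
P.~Jan\v{c}ar.
Bisimulation equivalence of first-order grammars.
In \emph{Proc. ICALP 2014}. Extended version: arXiv:1405.7923.

\bibitem{Jan21}
P.~Jan\v{c}ar.
Equivalence of pushdown automata via first-order grammars.
\emph{J. Comput. Syst. Sci.}, 115:86--112, 2021. arXiv:1812.03518.

\bibitem{KH66}
A.~J. Korenjak and J.~E. Hopcroft.
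Simple deterministic languages.
In \emph{Proc. 7th Symposium on Switching and Automata Theory},
pages 36--46, 1966.

\bibitem{Sen01}
G.~S\'enizergues.
$L(A)=L(B)$? Decidability results from complete formal systems.
\emph{Theoret. Comput. Sci.}, 251:1--166, 2001.

\bibitem{Sen02}
G.~S\'enizergues.
$L(A)=L(B)$? A simplified decidability proof.
\emph{Theoret. Comput. Sci.}, 281:555--608, 2002.

\bibitem{Sen03}
G.~S\'enizergues.
The equivalence problem for $t$-turn DPDA is co-NP.
In \emph{Proc. ICALP 2003}, LNCS 2719, pages 478--489.

\bibitem{Sti01}
C.~Stirling.
Decidability of DPDA equivalence.
\emph{Theoret. Comput. Sci.}, 255:1--31, 2001.

\bibitem{Sti02}
C.~Stirling.
Deciding DPDA equivalence is primitive recursive.
In \emph{Proc. ICALP 2002}, LNCS 2380, pages 821--832.

\bibitem{Sze69}
E.~Szemer\'edi.
On sets of integers containing no four elements in arithmetic
progression.
\emph{Acta Math. Acad. Sci. Hungar.}, 20:89--104, 1969.

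\end{thebibliography}

\appendix

\section{From dpda languages to traces of terms}

For completeness we include the standard reduction, along the lines of
Appendix~1 of~\cite{Jan10}.

A \emph{dpda} has states $q_1,\dots,q_r$, a nonempty input alphabet
$\act$, a stack alphabet $\Gamma$, and rules $pA\gt{a}q\alpha$, where
$p,q$ are states, $A\in\Gamma$, $\alpha\in\Gamma^*$ and
$a\in\act\cup\{\varepsilon\}$. There is at most one rule for each
$p,A,a$. A pair $pA$ with an $\varepsilon$-rule has no other rule, and
the remaining pairs are called \emph{stable}. A rule induces the steps
$pA\beta\gt{a}q\alpha\beta$ for all $\beta\in\Gamma^*$. The language
$\mathcal{L}(p\alpha)$ consists of the words read by the computations
from $p\alpha$ that end with the empty stack. Acceptance by final states
reduces to this by appending an endmarker to the input
(see, e.g.,~\cite{Har78}), and two dpda can be joined into one by
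disjoint union.

\begin{cor}
Given a dpda and two configurations $p\alpha$ and $q\beta$, it is
decidable whether $\mathcal{L}(p\alpha)=\mathcal{L}(q\beta)$.
\end{cor}

\begin{proof}
We first arrange that all $\varepsilon$-rules have the form
$pA\gt{\varepsilon}q$. For each pair $pA$ that is not stable, simulate
the $\varepsilon$-steps from $pA$. If they empty the stack in state $q$,
the new rule of $pA$ is $pA\gt{\varepsilon}q$. If they reach $qC\beta$
with $qC$ stable, the new rules are $pA\gt{a}q'\gamma\beta$ for all
rules $qC\gt{a}q'\gamma$. If they go on forever, $pA$ gets no rule. The
simulation detects the last case, which occurs exactly when some
$qC\beta$ is followed by some $qC\gamma\beta$ without $\beta$ being
exposed in between. These changes preserve the languages of all
configurations.

The grammar has a nonterminal $X_{pA}$ of arity $r$ for each stable
$pA$, a nullary $\bot$ without rules, and a nullary $\Omega$ with
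$\Omega\gt{a}\Omega$ for all $a\in\act$. Define terms
$\langle p\alpha\rangle$ by $\langle q_i\rangle=x_i$ and
\[
\langle pA\beta\rangle=
\begin{cases}
\langle q\beta\rangle & \text{if } pA\gt{\varepsilon}q,\\
X_{pA}(\langle q_1\beta\rangle,\dots,\langle q_r\beta\rangle)
& \text{if $pA$ is stable.}
\end{cases}
\]
For a stable $pA$ and $a\in\act$, the grammar has the rule
$X_{pA}(x_1,\dots,x_r)\gt{a}\langle q\alpha\rangle$ if $pA\gt{a}q\alpha$
is a rule of the dpda, and the rule $X_{pA}(x_1,\dots,x_r)\gt{a}\Omega$
if $pA$ has no $a$-rule.

Let $\calT(p\alpha)=\langle p\alpha\rangle(\bot,\dots,\bot)$. Induction
on $\alpha$ gives
\[
\calT(p\alpha\beta)=
\langle p\alpha\rangle(\calT(q_1\beta),\dots,\calT(q_r\beta)).
\]
So $\varepsilon$-steps leave the term of a configuration unchanged,
$a$-steps become $a$-transitions, and a letter without a rule leads to
$\Omega$. Moreover, $\calT(p\alpha)=\bot$ exactly when
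$\varepsilon$-steps empty the stack of $p\alpha$. Hence
$w\in\mathcal{L}(p\alpha)$ if and only if $w$ labels a path from
$\calT(p\alpha)$ to $\bot$.

Now $\bot$ enables no action, and every other ground term enables all
actions. So $\mathcal{L}(p\alpha)$ is the set of maximal traces of
$\calT(p\alpha)$, and the traces of $\calT(p\alpha)$ are the words with
no proper prefix in $\mathcal{L}(p\alpha)$. Therefore
$\mathcal{L}(p\alpha)=\mathcal{L}(q\beta)$ if and only if
$\calT(p\alpha)\sim\calT(q\beta)$, and Theorem~\ref{th:main} applies.
\end{proof}

\end{document}
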